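\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{The Bentley--Ottmann Sweep: Vertical Visibility and Queue Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
During a left-to-right sweep of the plane, two segments form a \emph{pending pair} if they have already been neighbors on the sweep line and their crossing still lies ahead. The original Bentley--Ottmann algorithm keeps one event in its queue for every pending pair. In 1991, Pach and Sharir showed that the worst-case size of this queue, for $n$ segments, lies between $\Omega(n\log n)$ and $O(n\log^2 n)$.

We close this gap by proving that there are never more than $2n\lceil\log_2 n\rceil$ pending pairs. More generally, for $n$ segments with at most $k$ crossings, the worst-case queue size is $\Theta(n\log(2+\frac kn))$, for all values of $n$ and $k$.

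We also prove a bound of $O(n\log^3 n)$ for arbitrary $x$-monotone curves that pairwise cross at most once. If two crossings per pair are allowed, the queue can have quadratic size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Reporting the $k$ crossings among $n$ line segments is one of the oldest problems in computational geometry, and the plane sweep of Bentley and Ottmann~\cite{BO} is its textbook solution~\cite{book}. A vertical line moves from left to right, and the segments that meet it are kept in vertical order. The points where this order changes are drawn from an \emph{event queue}, which initially holds the $2n$ endpoints. Whenever two segments become neighbors and cross to the right of the sweep line, their crossing is added to the queue, unless it is already there. An event is removed when the sweep line reaches it.

The running time is easily seen to be $O((n+k)\log n)$. The working storage is harder to analyze, because two neighbors may be separated by other segments long before they cross, and their event stays in the queue in the meantime. The immediate bound is $O(n+k)$, which may be quadratic. In this paper we determine the true worst case.

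\paragraph{The Size of the Queue}
Pach and Sharir~\cite{PS} recast the question as one about vertical visibility. Suppose that $n$ segments have their right endpoints on a common vertical line. How many disjoint pairs can see each other vertically, and cross when extended to the right? They proved an upper bound of $O(n\log^2 n)$. For the special case where every segment is a ray, unbounded to the left, they proved a tight bound of $\Theta(n\log n)$. Thus the worst-case queue size is $\Omega(n\log n)$ and $O(n\log^2 n)$. To our knowledge, neither bound has been improved since.

Visibility alone does not lead to near-linear bounds. The same paper shows that $n$ segments can have $\Omega(n^{4/3})$ disjoint, vertically visible pairs. See Ackerman and Keszegh~\cite{AK} for recent work on that problem and on its connection with tangencies among curves.

\paragraph{Other Intersection Algorithms}
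The storage can be reduced by changing the algorithm. Brown~\cite{Brown} obtained $O(n)$ storage by removing events from the queue early and recomputing them later. Chazelle and Edelsbrunner~\cite{CE} achieved the optimal running time $O(n\log n+k)$. This time bound is attained with linear storage by the randomized algorithm of Clarkson and Shor~\cite{CS} and by the deterministic algorithm of Balaban~\cite{Balaban}. Our results concern the unmodified sweep and the extremal problem behind it.

\paragraph{Contributions}
We prove three bounds. All logarithms are to base $2$.

{\bf 1.} For $n$ segments, the queue never contains more than $2n\lceil\log n\rceil$ crossings, and the same bound holds for the visibility problem of Pach and Sharir (Section~\ref{sec:segments}). This matches their lower bound up to a constant factor. The main step is to show that, however we cut the sweep line into a lower and an upper part, only linearly many pending pairs have one segment in each part.

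{\bf 2.} For $n$ segments with at most $k$ crossings, the worst-case queue size is $\Theta(n\log(2+\frac kn))$, over the whole range $0\le k\le\binom n2$ (Section~\ref{sec:crossings}).

{\bf 3.} For $n$ $x$-monotone pseudo-segments, the queue has size $O(n\log^3 n)$ (Section~\ref{sec:pseudo}). Such curves have no slopes, and we use a different argument. We are not aware of an earlier near-linear bound in this generality, and we do not claim that ours is tight.

\section{Pending Pairs of Segments}
\label{sec:segments}

This section proves the $O(n\log n)$ bound. We first express the contents of the queue geometrically, as in~\cite{PS}. We then give a linear bound for two groups of segments that are separated on the sweep line, and apply it recursively.

\subsection{The Queue and Vertical Visibility}
\label{sec:defs}

A \emph{curve} $c$ is the graph of a continuous function, also denoted by $c$, on an interval $[l(c),r(c)]$ of positive length. It is \emph{present} at $x$ if $l(c)\le x\le r(c)$. A \emph{segment} is a curve whose function is affine. A set of curves is a set of \emph{pseudo-segments} if any two of them meet in at most one point, which is interior to both and at which they cross. Whenever we speak of the sweep algorithm, we make the usual assumption of \emph{general position}: the input is a set of pseudo-segments, no three of which have a common point, and all endpoints and crossings have distinct $x$-coordinates.

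Let $S$ be a finite set of curves. An ordered pair $(a,b)$ of curves of $S$ is \emph{visible} at $x$ if both are present at $x$, $a(x)<b(x)$, and every other curve $c\in S$ that is present at $x$ satisfies
\[
c(x)<a(x)\qquad\text{or}\qquad c(x)>b(x).
\]
We place the sweep line at $x=0$. The pair $(a,b)$ is \emph{pending} if it is visible at some $w<0$, the two curves cross at some abscissa $z>0$, and $a(0)<b(0)$. We call $w$ a \emph{witness} of the pair. Both curves of a pending pair are present at $0$, and the pair remains pending if other curves are deleted.

Suppose that $S$ is in general position and that no event has abscissa $0$. A pair that is visible at a witness $w$ is also visible on a short interval to the right of $w$, so its curves are neighbors on the sweep line there. Conversely, if two curves have been neighbors and cross to the right of $0$, then they have not yet changed order, and so they form a pending pair. Hence the crossings in the queue correspond exactly to the pending pairs. In addition, the queue holds at most $2n$ endpoints. Processing an event changes the size of the queue by $O(1)$, so it is enough to consider positions between events.

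\subsection{Two Separated Groups}
\label{sec:two}

We begin with a counting lemma. It is a form of the familiar fact that horizontal bars have only linearly many vertically visible pairs.

\begin{lemma}
\label{lem:list}
Let $X$ be a linearly ordered set of $m\ge1$ elements, partitioned into $A$ and $B$. Let $R_1,\ldots,R_t$ be subsets of $X$ such that, for each $c\in X$, the indices $i$ with $c\in R_i$ are consecutive. Then there are at most $2m$ pairs $(a,b)\in A\times B$ such that $b$ immediately follows $a$ in some $R_i$.
\end{lemma}
\begin{proof}
Start with an empty sorted list, and turn it successively into $R_1,\ldots,R_t$ by single insertions and deletions. Each element needs to be inserted at most once and deleted at most once, so there are at most $2m$ operations.

Consider adjacencies in which an element of $A$ is followed by an element of $B$. Inserting an element of $A$ can create such an adjacency only with its successor. Inserting an element of $B$ can do so only with its predecessor. A deletion creates at most one adjacency of any kind. Thus each operation accounts for at most one pair.
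\end{proof}

For the rest of this subsection, let $A$ and $B$ be disjoint sets of segments, all present at $0$, such that
\begin{equation}
\label{eq:sep}
a(0)\le b(0)\qquad\text{for all } a\in A,\ b\in B .
\end{equation}
General position is not needed here. Order $A\cup B$ by decreasing slope, breaking ties arbitrarily, and write $c\prec c'$ if $c$ comes before $c'$. Then $c'-c$ is a non-increasing function whenever $c\prec c'$. For $x\le 0$ we make the following definitions.
\begin{itemize}
\item A segment $a\in A$ is \emph{exposed} at $x$ if it is present at $x$, and $a(x)>a'(x)$ for every $a'\in A$ with $a'\prec a$ that is present at $x$.
\item A segment $b\in B$ is \emph{exposed} at $x$ if it is present at $x$, and $b(x)<b'(x)$ for every $b'\in B$ with $b\prec b'$ that is present at $x$.
\end{itemize}
A segment can appear on the upper envelope of $A$ many times, since new segments may start above it. In contrast, it is exposed during at most one interval.

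\begin{lemma}
\label{lem:interval}
If $c\in A\cup B$ is exposed at $x\le0$, then it is exposed at every $x'$ with $l(c)\le x'\le x$.
\end{lemma}
\begin{proof}
Every segment that is present at $x'$ is also present at $x$, because it is present at $0$.

Suppose that $c\in A$, and let $a'\in A$ with $a'\prec c$ be present at $x'$. The function $c-a'$ is positive at $x$ and non-increasing, so it is positive at $x'$. If $c\in B$, the same argument applies to $b'-c$, for each $b'\in B$ with $c\prec b'$ that is present at $x'$.
\end{proof}

\begin{lemma}
\label{lem:consecutive}
Let $(a,b)\in A\times B$ be a pending pair with witness $w$. Then $a$ and $b$ are exposed at $w$. Moreover, among the segments exposed at $w$, the segment $b$ immediately follows $a$ in the order $\prec$.
\end{lemma}
\begin{proof}
Since $a(0)<b(0)$ and the two segments cross to the right of $0$, the slope of $a$ is larger than that of $b$. Hence $a\prec b$.

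Let $a'\in A\setminus\{a\}$ be present at $w$, with $a'\prec b$. The function $b-a'$ is non-increasing, and it is non-negative at $0$ by~\eqref{eq:sep}. Therefore $a'(w)\le b(w)$. Since $(a,b)$ is visible at $w$, we obtain
\[
a'(w)<a(w).
\]
For $a'\prec a$, this inequality shows that $a$ is exposed at $w$. For $a\prec a'\prec b$, it shows that $a'$ is not exposed at $w$.

Now let $b'\in B\setminus\{b\}$ be present at $w$, with $a\prec b'$. In the same way $b'(w)\ge a(w)$, and visibility gives $b'(w)>b(w)$. Hence $b$ is exposed at $w$, and no $b'\in B$ with $a\prec b'\prec b$ is exposed at $w$.
\end{proof}

\begin{lemma}
\label{lem:linear}
At most $2(|A|+|B|)$ pairs of $A\times B$ are pending.
\end{lemma}
\begin{proof}
Choose a witness for each pending pair of $A\times B$, and let $w_1<\cdots<w_t$ be the distinct values chosen. Let $R_i$ be the set of segments exposed at $w_i$. By Lemma~\ref{lem:interval}, these sets satisfy the hypothesis of Lemma~\ref{lem:list}. By Lemma~\ref{lem:consecutive}, every pending pair of $A\times B$ is among the pairs counted there.
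\end{proof}

\subsection{Arbitrary Sets of Segments}

\begin{theorem}
\label{thm:main}
A set of $n$ segments has at most $2n\lceil\log n\rceil$ pending pairs.
\end{theorem}
\begin{proof}
Discard the segments that are not present at $0$, and sort the others by their height at $0$. Split the sorted list as evenly as possible into a lower part $A$ and an upper part $B$. A pending pair with one segment in each part belongs to $A\times B$, so by Lemma~\ref{lem:linear} there are at most $2(|A|+|B|)$ such pairs. Every other pending pair is pending within $A$ or within $B$, and we count these recursively.

There are at most $\lceil\log n\rceil$ levels of splits. The sets that are split at any one level are disjoint, so each level contributes at most $2n$ pairs.
\end{proof}

Theorem~\ref{thm:main} also bounds the visibility problem stated in Section~\ref{sec:intro}, since extending the segments far enough to the right makes every pair counted there pending.

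The matching $\Omega(n\log n)$ lower bound is due to Pach and Sharir~\cite{PS}. We include a short proof for completeness, and because we use the construction in Section~\ref{sec:crossings}.

\begin{lemma}
\label{lem:lower}
For every $m=2^d$ there are $m$ segments in general position with at least $\frac12 m\log m$ pending pairs.
\end{lemma}
\begin{proof}
For $1\le i\le d$ let $g_i(x)=5^{-2i}-5^{2i-1}x$. For each $I\subseteq\{1,\ldots,d\}$ take the segment $s_I=\sum_{i\in I}g_i$ over $[-1,1]$. We claim that $(s_I,s_{I\cup\{j\}})$ is pending whenever $j\notin I$. The difference of the two functions is $g_j$, which is positive at $0$ and vanishes at $5^{1-4j}\in(0,1)$. It remains to find a witness.

Let $w=-5^{-4j}$, so that $g_i(w)=5^{-2i}+5^{2i-1-4j}$. Put $e_i=-2i$ for $i\le j$, and $e_i=2i-1-4j$ for $i>j$. These integers are distinct, the smallest is $e_j$, and
\[
5^{e_i}<g_i(w)\le\tfrac65\cdot5^{e_i}.
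\]
Each of the numbers $g_i(w)$ therefore exceeds the sum of all the smaller ones. Their subset sums are thus ordered like binary numbers, with $j$ as the least significant position. In particular, $s_I(w)$ and $s_{I\cup\{j\}}(w)$ are consecutive, and $w$ is a witness.

We obtain $d2^{d-1}$ pending pairs. They remain pending under a sufficiently small perturbation of the endpoints, which gives general position.
\end{proof}

\begin{cor}
The worst-case size of the Bentley--Ottmann event queue for $n$ segments is $\Theta(n\log n)$.
\end{cor}

\section{Dependence on the Number of Crossings}
\label{sec:crossings}

We now refine Theorem~\ref{thm:main} for inputs with few crossings. We use the standard random sampling method of Clarkson and Shor to divide the input into small subproblems.

The \emph{trapezoidal map} $\mathcal T(R)$ of a set $R$ of segments is formed by drawing a vertical wall up and down from each endpoint and each crossing, until the wall meets another segment of $R$. Its cells are open trapezoids, possibly degenerate or unbounded. Each has at most one segment of $R$ on its top side and at most one on its bottom side.

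\begin{lemma}[Clarkson and Shor~\cite{CS}]
\label{lem:CS}
Let $S$ be a set of $n$ segments in general position with at most $k$ crossings. Let $R$ be a uniformly random subset of size $t$, where $1\le t\le n$. For $\Delta\in\mathcal T(R)$, let $n_\Delta$ be the number of segments of $S$ that meet $\Delta$. Then, for $j=0,1,2$,
\[
\mathbb E\sum_{\Delta\in\mathcal T(R)}(n_\Delta+1)^j
=O\!\left(\Bigl(\frac nt\Bigr)^{j}\Bigl(t+\frac{kt^2}{n^2}\Bigr)\right).
\]
\end{lemma}

\begin{theorem}
\label{thm:k}
For $0\le k\le\binom n2$, the worst-case size of the event queue for $n$ segments with at most $k$ crossings is $\Theta(n\log(2+\frac kn))$.
\end{theorem}
\begin{proof}
\textbf{Upper bound:}
Let $t=\lceil n^2/(n+k)\rceil$ and $m=n/t$. Since $1\le n^2/(n+k)\le n$, we have
\[
1\le t\le n,\qquad \frac{kt^2}{n^2}\le 2t,\qquad 1\le m\le 1+\frac kn .
\]
Choose $R$ as in Lemma~\ref{lem:CS}. For each cell $\Delta$, let $S_\Delta$ consist of the segments that meet $\Delta$, together with those on its top and bottom sides. Put $s_\Delta=n_\Delta+2\ge|S_\Delta|$. Lemma~\ref{lem:CS} gives
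\[
\mathbb E\sum_\Delta s_\Delta=O(n)\qquad\text{and}\qquad
\mathbb E\sum_\Delta s_\Delta^2=O(mn).
\]

Let $(a,b)$ be pending. It has an interval of witnesses, so it has a witness $w$ that is not the abscissa of an endpoint or a crossing. The open vertical segment from $(w,a(w))$ to $(w,b(w))$ avoids all segments and walls, and hence lies in a single cell $\Delta$. The point $(w,a(w))$ lies in $\Delta$ or on its bottom side, and $a$ is the only segment through this point. Thus $a\in S_\Delta$. Similarly $b\in S_\Delta$, and so $(a,b)$ is pending in $S_\Delta$.

We apply Theorem~\ref{thm:main} to each $S_\Delta$ and use the inequality $\log s\le\log m+s/m$. For every choice of $R$, the number of pending pairs of $S$ is at most
\[
\sum_\Delta 2s_\Delta\lceil\log s_\Delta\rceil
\le 2(1+\log m)\sum_\Delta s_\Delta+\frac2m\sum_\Delta s_\Delta^2 .
\]
The expectation of the right side is $O(n(1+\log m))=O(n\log(2+\frac kn))$. The endpoints add at most $2n$ events.

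\textbf{Lower bound:}
Let $m$ now be the largest power of two with $m\le1+k/n$, and note that $m\le n$. Take $\lfloor n/m\rfloor$ copies of the set in Lemma~\ref{lem:lower}, translated vertically so that different copies are disjoint. Add isolated segments to reach a total of $n$, and perturb into general position. There are at most $n(m-1)/2\le k$ crossings and at least $\frac14n\log m$ pending pairs. Also, the queue starts with $2n$ events. The larger of these two numbers is $\Omega(n\log(2+\frac kn))$.
\end{proof}

\section{Pending Pairs of Pseudo-Segments}
\label{sec:pseudo}

The sweep works in the same way for pseudo-segments, but there is no slope order with which to define exposed curves. Instead, we show that certain short paths of pending pairs would force two curves to cross twice. We use this to handle two special configurations, and then reduce the general case to them.

Throughout Sections~\ref{sec:paths}--\ref{sec:general}, the curves are in general position, all are present at $0$, and no event has abscissa $0$. An inequality between two curves on a range of abscissae refers to the part of that range where both are present. We repeatedly use two consequences of having at most one crossing. Let $x_1<x_2$. If two curves have the same order at $x_1$ and $x_2$, then they have that order on $[x_1,x_2]$. If they have opposite orders, then the order at $x_1$ holds for all $x\le x_1$, and the order at $x_2$ holds for all $x\ge x_2$.

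\subsection{Pending Pairs with a Common Curve}
\label{sec:paths}

Call a pending pair $(a,b)$ an \emph{edge} if $l(a)<l(b)$. Reflection in the $x$-axis turns all the other pending pairs into edges, so it suffices to bound the number of edges. For each edge we fix a witness $w(a,b)$, and we let $z(a,b)$ be the abscissa of its crossing. Note that $a$ is present, and below $b$, on the whole interval $[l(b),0]$.

\begin{lemma}
\label{lem:upper}
Two distinct edges $(p,b)$ and $(q,b)$ have different witnesses. If $w(q,b)<w(p,b)$, then
\begin{enumerate}
\item[(i)] $p<q$ for $x\le w(q,b)$, and $q<p$ for $x\ge w(p,b)$;
\item[(ii)] $z(p,b)<z(q,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $p$ and $q$ are present and below $b$ on $[l(b),0]$. Visibility therefore gives $p<q$ at $w(q,b)$ and $q<p$ at $w(p,b)$. Thus the witnesses differ, and (i) follows.

If $z(q,b)\le z(p,b)$, then $p$ is present at $z(q,b)$, and there $b=q<p$ by (i). This is impossible, since $p\le b$ on $[0,z(p,b)]$.
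\end{proof}

\begin{lemma}
\label{lem:lowercurve}
Two distinct edges $(a,b)$ and $(a,b')$ have different witnesses. If $w'=w(a,b')$ is smaller than $w=w(a,b)$, then $b(w)<b'(w)$. If in addition $b$ is present at $w'$, then $b<b'$ for all $x\ge w$.
\end{lemma}
\begin{proof}
Name the edges so that $w'\le w$. The curve $b'$ is present and above $a$ at $w$, so visibility of $(a,b)$ gives $b(w)<b'(w)$. If $b$ is present at $w'$, then in the same way $b'(w')<b(w')$. This excludes $w'=w$, and it proves the last assertion.
\end{proof}

We call two sets of curves $A$ and $B$ \emph{separated} if $a(0)<b(0)$ for all $a\in A$ and $b\in B$. The next lemma shows that, in a suitable path of three edges, one curve is trapped between two others and must end before they cross.

\begin{lemma}
\label{lem:trap}
Let $A$ and $B$ be separated. Let $(a,b)$, $(a,b')$ and $(p,b')$ be edges in $A\times B$ with witnesses $w$, $w'$ and $v$, respectively, where $w'<w$ and $w'<v$. Suppose that either $v\le w$, or else $v>w$ and $b(v)<b'(v)$. Then $p<b$ for all $x\ge0$, and $r(p)<z(a,b)$.
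\end{lemma}
\begin{proof}
Lemma~\ref{lem:upper}(i), applied to $(p,b')$ and $(a,b')$, gives $a<p$ for $x\ge v$.

We first find a negative abscissa at which $p$ is above $b$. If $v\le w$, then $p$ is present and above $a$ at $w$, so visibility of $(a,b)$ gives $p(w)>b(w)$. In the other case, $b(v)<b'(v)$, so visibility of $(p,b')$ gives $b(v)<p(v)$.

Since $p(0)<b(0)$, it follows that $p<b$ for all $x\ge0$. If $p$ were present at $z(a,b)$, we would have $a<p<b$ there, although $a$ and $b$ meet at that abscissa. Hence $r(p)<z(a,b)$.
\end{proof}

\subsection{Two Special Configurations}

In the first configuration, all curves of the upper group end before those of the lower group.

\begin{lemma}
\label{lem:nested}
Let $A$ and $B$ be nonempty separated sets with $m$ curves in total. Suppose that $r(b)<r(a)$ for all $a\in A$ and $b\in B$. Then $A\times B$ contains $O(m\log m)$ edges.
\end{lemma}
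\begin{proof}
We use a segment tree~\cite{book}. Let $x_1<\cdots<x_s$ be the values $l(b)$ for $b\in B$, and let $x_{s+1}=0$. Build a balanced binary tree whose leaves are the intervals $[x_i,x_{i+1})$ in order, and identify each node with the union of its leaves. The tree has $O(\log m)$ levels, and nodes on the same level are disjoint. For each $b\in B$, partition $[l(b),0)$ into $O(\log m)$ nodes. Assign each edge $(a,b)$ to the node of this partition that contains $w(a,b)$.

For each $b$ and each node that receives an edge of $b$, discard the edge of $b$ with the largest witness in that node. This removes $O(m\log m)$ edges. We claim that each $a\in A$ has at most one remaining edge on each level, which proves the lemma.

Suppose that $(a,b)$ and $(a,b')$ remain, have witnesses $w$ and $w'$ with $w'<w$, and are assigned to nodes $I$ and $I'$ on the same level. Let $(p,b')$ be the edge of $b'$ discarded from $I'$. Its witness $v$ lies in $I'$, and $v>w'$.

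If $v>w$, then $w$ lies between two points of $I'$, and hence $I=I'$. In this case $b$ is present at $w'$, and Lemma~\ref{lem:lowercurve} gives $b(v)<b'(v)$. Thus Lemma~\ref{lem:trap} applies whether or not $v>w$. It gives $r(p)<z(a,b)\le r(b)$, which contradicts the assumption on $A$ and $B$.
\end{proof}

In the second configuration, the curves of the lower group both start first and end first.

\begin{lemma}
\label{lem:shifted}
Let $A$ and $B$ be separated. Suppose that $l(a)<l(b)$ and $r(a)<r(b)$ for all $a\in A$ and $b\in B$. Then $A\times B$ contains at most $|A|+2|B|$ edges.
\end{lemma}
\begin{proof}
For each $b\in B$, discard its edges in $A\times B$ with the smallest and the largest witness. We show that each $a\in A$ has at most one remaining edge.

Suppose that $(a,b)$ and $(a,b')$ remain, with witnesses $w$ and $w'$, where $w'<w$. Then $A\times B$ contains an edge $(q,b)$ with witness $u<w$, and an edge $(p,b')$ with witness $v>w'$. Put $z=z(a,b)$. Since $z\le r(a)<r(b')$, both $b$ and $b'$ are present on $[w,z]$. We claim that
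\begin{equation}
\label{eq:order}
b<b'\quad\text{on }[w,z].
\end{equation}

\textbf{Case 1:} $u<w'$. Then $b$ is present at $w'$, and~\eqref{eq:order} follows from Lemma~\ref{lem:lowercurve}.

\textbf{Case 2:} $u\ge w'$. The curve $q$ is present at $w'$, since $l(q)<l(b')$. Lemma~\ref{lem:upper}(i), applied to $(a,b)$ and $(q,b)$, gives $q(w')>a(w')$. Visibility of $(a,b')$ then gives $q(w')>b'(w')$. As $q(0)<b'(0)$, we have $q<b'$ for all $x\ge0$.

The curve $b'$ is present at $z(q,b)$, because $r(q)<r(b')$. At that abscissa, $b=q<b'$. We also have $b(w)<b'(w)$ by Lemma~\ref{lem:lowercurve}, and $z<z(q,b)$ by Lemma~\ref{lem:upper}(ii). This proves~\eqref{eq:order}.

\smallskip
By~\eqref{eq:order}, if $v>w$ then $b(v)<b'(v)$, so Lemma~\ref{lem:trap} applies. It shows that $0<z(p,b')\le r(p)<z$, and that $b'=p<b$ at $z(p,b')$. This contradicts~\eqref{eq:order}.
\end{proof}

\subsection{Arbitrary Sets of Pseudo-Segments}
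\label{sec:general}

The reduction to the two configurations is an instance of multidimensional divide-and-conquer~\cite{Bentley}.

\begin{lemma}
\label{lem:orders}
Suppose that $j\ge1$ linear orders are given on a set of $n$ elements. The set of pairs $(a,b)$ in which $a$ precedes $b$ in all $j$ orders is a union of products $A_i\times B_i$ with $\sum_i(|A_i|+|B_i|)\le n\lceil\log n\rceil^j$.
\end{lemma}
\begin{proof}
For one order, split the set into a first half $L$ and a second half $U$, take $L\times U$, and recurse on both halves. Each element occurs in at most $\lceil\log n\rceil$ products. To add another order, apply this construction to $A\cup B$ for each current product $A\times B$, and replace $A\times B$ by the nonempty products $(A\cap L)\times(B\cap U)$. The number of occurrences of each element grows by a factor of at most $\lceil\log n\rceil$.
\end{proof}

\begin{theorem}
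\label{thm:pseudo}
For $n$ pseudo-segments in general position, the event queue has size $O(n\log^3 n)$.
\end{theorem}
\begin{proof}
It suffices to count edges. For the edges $(a,b)$ with $r(b)<r(a)$, apply Lemma~\ref{lem:orders} with two orders: increasing height at $0$, and decreasing right endpoint. The products have total size $O(n\log^2 n)$, and each satisfies the hypothesis of Lemma~\ref{lem:nested}. Hence there are $O(n\log^3 n)$ such edges.

For the edges with $r(a)<r(b)$, use three orders: increasing height at $0$, increasing left endpoint, and increasing right endpoint. The products have total size $O(n\log^3 n)$. By Lemma~\ref{lem:shifted}, the number of edges in each is linear in its size.
\end{proof}

\subsection{Further Observations}

A set of pseudo-segments is \emph{extendible}~\cite{Chan} if its curves are pieces of pseudolines, that is, of graphs of continuous functions on $\mathbb R$, any two of which meet exactly once and cross there. For such sets the bound of Theorem~\ref{thm:main} holds without change. Define $c\prec c'$ if the pseudoline of $c$ is above that of $c'$ for all large $x$. A pending pair $(a,b)$ then has $a\prec b$. If $c\prec c'$, then either of the inequalities $c(x)<c'(x)$ and $c(x)\le c'(x)$ persists when $x$ decreases. These are the only properties of the slope order needed in Lemmas~\ref{lem:interval} and~\ref{lem:consecutive}.

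On the other hand, there is no subquadratic bound for curves that may cross twice. Here the sweep inserts the next crossing of each pair of neighbors. For a small $\varepsilon>0$, take the parabolic arcs
\[
a_i(x)=x^2-1-i\varepsilon,\qquad b_j(x)=1-x^2+j\varepsilon\qquad(1\le i,j\le m)
\]
over $[-2,2]$, and perturb them slightly so that all events have distinct abscissae. Each $a_i$ crosses each $b_j$ once near $x=-1$ and once near $x=1$. The two arcs are neighbors just after their first crossing, so their second crossing enters the queue. At $x=0$, the queue therefore holds $m^2$ crossings for $2m$ curves.

\section{Open Questions}

\begin{enumerate}
\item When $n$ is a power of two, the maximum number of pending pairs of $n$ segments lies between $\frac12n\log n$ and $2n\log n$. What is the leading constant? Is it the same for segments as for full lines?
\item For pseudo-segments, the worst-case queue size lies between $\Omega(n\log n)$ and $O(n\log^3 n)$. Does the $O(n\log n)$ bound hold without extendibility?
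\end{enumerate}

\end{document}
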